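# A short proof of linear inviscid damping for the β-plane equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Zhang and Zhu proved two damping theorems for the β-plane equation linearized at a shear flow in a channel. The first gives the rates $t^{-1}$ and $t^{-2}$ and scattering for monotone flows. The second gives damping for flows with nondegenerate critical points at which $\beta/u''<9/8$. We give a short, self-contained proof of both under the original hypotheses. One Hardy-type inequality replaces the blow-up analysis at critical points. An $H^2$ bound for the profile of the adjoint flow replaces the logarithmic bootstrap for the rate $t^{-2}$.

## 1. Introduction

### 1.1. The theorems

Let $I=(y_1,y_2)$, let $u\in H^4(I)$ be real, and let $\beta\in\mathbb R$. Put $q=u''-\beta$ and $\Sigma=u(\bar I)$. We write $\|\cdot\|$ for the $L^2$ norm. The linearized equation is
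$$
\partial_t\omega+u\,\partial_x\omega+q\,\partial_x\psi=0,\qquad -\Delta\psi=\omega,\qquad \psi|_{y\in\partial I}=0,\qquad v=(\partial_y\psi,-\partial_x\psi).
$$
The variable $x$ is periodic, with wave numbers $\alpha\in\alpha_0\mathbb Z$ for some $\alpha_0>0$. Let $G_\alpha$ be the Dirichlet inverse of $\alpha^2-\partial_y^2$. Each nonzero Fourier mode satisfies
$$
\partial_t\hat\omega+i\alpha(u+qG_\alpha)\hat\omega=0,\qquad\text{equivalently}\qquad \partial_t\hat\psi+i\alpha R_\alpha\hat\psi=0,
$$
where
$$
R_\alpha\phi=G_\alpha\big(u(\alpha^2\phi-\phi'')+q\phi\big)=u\phi+G_\alpha\big(2u'\phi'+(u''+q)\phi\big).
$$
On $H^1_0(I)$, the operator $R_\alpha$ is a compact perturbation of multiplication by $u$. By the analytic Fredholm theorem, its spectrum outside $\Sigma$ consists of isolated eigenvalues.

For $c\in\Sigma$ let
$$
Z_c=\{y\in\bar I:\ u(y)=c,\ u'(y)=0,\ q(y)\ne0\}.
$$
As in [1], $c$ is an *embedded eigenvalue* if some nonzero $\phi\in H^1_0(I)$ satisfies
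$$
\int_I(\phi'\varphi'+\alpha^2\phi\varphi)+\mathrm{p.v.}\!\int_I\frac{q\phi\varphi}{u-c}+i\pi\!\!\sum_{u(y)=c,\ u'(y)\neq0}\!\frac{(q\phi\varphi)(y)}{|u'(y)|}=0 \tag{1}
$$
for all $\varphi\in H^1_0(I)$ with compact support in $I\setminus Z_c$.

**Theorem A** ([1, Theorem 1.1]). *Let $I=(0,1)$, $u\in C^4(\bar I)$ and $u'\ge c_0>0$. Suppose that $R_\alpha$ has no eigenvalues and no embedded eigenvalues for any nonzero wave number $\alpha$. If $\int\omega_0\,dx=0$, then*
$$
\|v(t)\|\le C\langle t\rangle^{-1}\|\omega_0\|_{H^{-1}_xH^1_y},\qquad
\|v_2(t)\|\le C\langle t\rangle^{-2}\|\omega_0\|_{H^{-1}_xH^2_y}.
$$
*If $\omega_0\in L^2$, then $\omega(t,x+tu(y),y)$ converges in $L^2$ as $t\to+\infty$.*

For general flows the hypothesis is
$$
u''(y)\ne0\quad\text{and}\quad \beta/u''(y)<9/8\qquad\text{whenever }y\in\bar I\text{ and }u'(y)=0. \tag{H}
$$
Under (H) there are finitely many critical points. Let $p(y)=\prod(y-y_*)$, the product being over the critical points with $q(y_*)=0$. Call $f$ *admissible* if $f/p\in H^1(I)$ and $f$ vanishes at each endpoint of $I$ that is a critical point.

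**Theorem B** ([1, Theorem 1.2]). *Assume (H). Let $\alpha\neq0$, and suppose that $R_\alpha$ has no embedded eigenvalues. Suppose that $\hat\omega_0=\hat\omega_0(\alpha,\cdot)$ is admissible and that $\hat\psi(0)$ has zero spectral projection at every eigenvalue outside $\Sigma$. Then*
$$
\|\hat v\|_{H^1_t(\mathbb R;L^2_y)}\le C_\alpha\|\hat\omega_0/p\|_{H^1}.
$$
*In particular, $\|\hat v(t)\|\to0$ as $t\to\infty$.*

By complex conjugation we may assume $\alpha>0$ throughout, and $t\ge0$ in Theorem A.

### 1.2. Previous work

For $\beta=0$, these results go back to Wei, Zhang and Zhao [2, 3]. Earlier, Lin and Zeng [4] had treated Couette flow, and Zillinger [5, 6] had treated flows close to it. Jia [7] gave an elementary proof for monotone flows with $\beta=0$. It uses function spaces adapted to the logarithmic singularities of the resolvent and yields pointwise asymptotics for $H^3$ data. Grenier, Nguyen, Rousset and Soffer [8] used Mourre theory for mixing layers on the line, with spectrally localized data.

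For non-monotone flows with $\beta=0$ and smoother data, Ionescu, Iyer and Jia [9] and Beekie, Chen and Jia [10] obtain decay rates. Their method uses modified Green's functions and the favorable sign of the singular potential. That sign can fail under (H).

To my knowledge, [1] is the only previous proof of Theorems A and B as stated.

### 1.3. What is new

The theorems are those of [1]. The contribution is the proof, which removes the two longest arguments there.

1. **Critical points.** Lemmas 3.3–3.5 of [1] use a blow-up argument with five cases for the limiting equation, two cases for the outer region, and a separate treatment of the walls. We instead differentiate the equation in a Morse coordinate. Its principal part becomes a Legendre operator, which obeys a single estimate for every complex spectral parameter (Lemma 1). The walls are handled by reflection.

2. **The rate $t^{-2}$.** The vorticity profile can be unbounded in $H^2$ when $\omega_0$ does not vanish at the walls [6]. Lemmas 2.6–2.7 of [1] reach $t^{-2}$ by splitting a Duhamel integral into four source terms and three time ranges, and then closing an inequality $M\le C(1+\log(1+M))$. We instead evolve the *test function* by the adjoint flow. The test function does vanish at the walls, and its profile stays bounded in $H^2$ (Proposition 6). Both rates then follow by integration by parts.

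In addition, a rescaling removes the bookkeeping in $\alpha$, and no resolvent estimate uniform in $\alpha$ is needed.

Several ideas are borrowed. The contradiction argument for limiting absorption comes from [3, 1]. The identity (5), the space-time estimate and the use of the vector field $X$ come from [1]. The multiplier in Lemma 1 is the Morawetz-type multiplier that Burq, Planchon, Stalker and Tahvildar-Zadeh [11] use for inverse-square potentials. Lemma 4 uses a ghost weight, as in Alinhac [12] and Zillinger [5]. Obtaining decay by testing and integrating by parts is an idea of [4].

No result of these papers is assumed. We use only Plancherel's theorem, one-dimensional Sobolev embeddings, and basic spectral theory of bounded operators.

## 2. An inequality for the Legendre operator

**Lemma 1.** *Let $\mu>-1/4$ and $C_\mu=4/\min(1,1+4\mu)$. For every $d\in\mathbb C$ and every compactly supported $w\in H^2(\mathbb R)$,*
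$$
\|w\|\le C_\mu\|A_dw\|,\qquad\text{where } A_dw=-\big((z^2-d)w'\big)'+\mu w .
$$

*Proof.* By density, take $w\in C_c^\infty$. Write $d=-k^2$ with $\operatorname{Re}k\ge0$. Let $W(\xi)$ and $F(\xi)$ be the Fourier transforms of $w$ and $A_dw$, and put $V=(\partial_\xi+k)(\xi W)$. Then
$$
F=-\xi(\partial_\xi^2-k^2)(\xi W)+\mu W=-\xi V'+k\xi V+\mu W .
$$
Take all integrals and norms over $\xi>0$. Integration by parts gives
$$
b:=\operatorname{Re}\int V\overline W=\int\big(\tfrac12+\xi\operatorname{Re}k\big)|W|^2,\qquad
\operatorname{Re}\int F\overline V=\int\big(\tfrac12+\xi\operatorname{Re}k\big)|V|^2+\mu b .
$$
The first identity gives $\frac12\|W\|^2\le b\le\|V\|\|W\|$. Hence $\|W\|\le2\|V\|$ and $0\le b\le2\|V\|^2$. The second identity now gives
$$
\|F\|\|V\|\ge\tfrac12\min(1,1+4\mu)\|V\|^2 .
$$
Thus $\|W\|\le C_\mu\|F\|$ on $\xi>0$. Applying this to $w(-z)$ covers $\xi<0$, and Plancherel's theorem finishes the proof. ∎

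## 3. Limiting absorption and the proof of Theorem B

Fix $\alpha>0$. For $c\notin\Sigma$, the equation $(R_\alpha-c)\phi=G_\alpha f$ reads
$$
\phi''=\alpha^2\phi+\frac{q\phi-f}{u-c},\qquad \phi\in H^1_0(I). \tag{2}
$$
If $f\in H^1$, every solution lies in $H^3$.

**Proposition 2.** *Assume (H) and that $R_\alpha$ has no embedded eigenvalues. There are $\varepsilon,C>0$ such that every solution of (2) with $f$ admissible and $0<\operatorname{dist}(c,\Sigma)<\varepsilon$ satisfies*
$$
\|\phi\|_{H^1}\le C\|f/p\|_{H^1}. \tag{3}
$$

*Proof.* Otherwise there are solutions $(\phi_n,f_n,c_n)$ of (2), with $f_n$ admissible and $c_n\notin\Sigma$, such that
$$
\|\phi_n\|_{H^1}=1,\qquad \|f_n/p\|_{H^1}\to0,\qquad c_n\to c\in\Sigma. \tag{4}
$$
In particular $f_n\to0$ in $H^1$. After conjugating and passing to a subsequence, we may assume that $\operatorname{Im}c_n\ge0$ and that $\phi_n\to\phi$ weakly in $H^1_0$ and uniformly.

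**Step 1: points outside $Z_c$.** We show that each $y_0\in\bar I\setminus Z_c$ has a neighborhood $N$ in $\bar I$ such that $\phi_n\to\phi$ in $H^1(N)$. If $y_0\in I$, we also show that (1) holds for test functions supported in $N$.

If $u(y_0)\ne c$, the right side of (2) converges uniformly near $y_0$. Both claims follow, and the convergence even holds in $H^2(N)$.

Suppose $u(y_0)=c$. Take a small interval $N$ containing no other zero of $u-c$ or $u'$. Then $q/u'$ and $p/u'$ belong to $H^1(N)$. This is clear if $u'(y_0)\neq0$. Otherwise $q$, $p$ and $u'$ all vanish at $y_0$, the last one simply, and we use that
$$
\frac{F(y)-F(y_0)}{y-y_0}=\int_0^1F'(y_0+s(y-y_0))\,ds\in H^1\qquad\text{for }F\in H^2 .
$$
Therefore $g_n=(q\phi_n-f_n)/u'$ converges to $g=q\phi/u'$ weakly in $H^1(N)$ and uniformly.

Let $\ell_n=\log(u-c_n)$, with argument in $[-\pi,0]$. On each side of $y_0$ we have $|u(y)-u(\tilde y)|\gtrsim|y-\tilde y|^2$. So the set $\{y\in N:|u-c_n|<s\}$ has measure $O(s^{1/2})$ uniformly in $n$, and $\ell_n$ is bounded in $L^4(N)$. Together with pointwise convergence off $y_0$, this gives
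$$
\ell_n\to\ell:=\log|u-c|-i\pi\mathbf 1_{\{u<c\}}\quad\text{in }L^2(N).
$$
Equation (2) says that $\phi_n''=\alpha^2\phi_n+g_n\ell_n'$, that is,
$$
(\phi_n'-g_n\ell_n)'=\alpha^2\phi_n-g_n'\ell_n. \tag{5}
$$
Thus $\phi_n'-g_n\ell_n$ is bounded in $W^{1,1}(N)$, and hence precompact in $L^2(N)$. Since $g_n\ell_n$ converges in $L^2(N)$, we obtain $\phi_n\to\phi$ in $H^1(N)$.

Now let $y_0\in I$ and $\varphi\in H^1_0(N)$. Testing the equation and passing to the limit gives
$$
\int(\phi'\varphi'+\alpha^2\phi\varphi)-\int(g\varphi)'\log|u-c|+i\pi\int_{\{u<c\}}(g\varphi)'=0 .
$$
Integrate the middle term by parts on $|y-y_0|>s$. The boundary terms cancel as $s\to0$, because $g\varphi\in C^{1/2}$ and $|u(y_0+s)-c|/|u(y_0-s)-c|\to1$. The result is the principal value in (1). The last term equals $i\pi(q\phi\varphi/|u'|)(y_0)$ if $u'(y_0)\neq0$. It vanishes if $u'(y_0)=0$, since then $u-c$ does not change sign. This proves (1) on $N$.

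By a partition of unity, (1) holds for all test functions in the definition. There are no embedded eigenvalues, so $\phi=0$.

**Step 2: points $y_0\in Z_c$.** Put $\kappa=u''(y_0)/2$. Since $u\in C^3$, Taylor's formula gives $u-c=\kappa(y-y_0)^2r(y)$ with $r\in C^1$ and $r(y_0)=1$. Near $y_0$ we use the coordinate $z=(y-y_0)\sqrt r$. Then
$$
u-c=\kappa z^2,\qquad m:=\frac{dz}{dy}=\frac{u'/(y-y_0)}{2\kappa\sqrt r}\in C^1,\qquad m(y_0)=1 .
$$
Regard $w_n=\partial_y\phi_n$ as a function of $z$, and let $d_n=(c_n-c)/\kappa$. Equation (2) becomes
$$
(z^2-d_n)\partial_zw_n=b_n\phi_n-\frac{f_n}{\kappa m},\qquad b_n=\frac{q+\alpha^2(u-c_n)}{\kappa m}. \tag{6}
$$
The functions $b_n$ are bounded in $C^1$. Also $w_n\in H^2$, since $z^2-d_n$ does not vanish. Set
$$
\mu=\frac{q(y_0)}{\kappa}=2-\frac{2\beta}{u''(y_0)}.
$$
The condition $\beta/u''(y_0)<9/8$ says exactly that $\mu>-1/4$.

Differentiate (6). Since $\partial_z\phi_n=w_n/m$, $\phi_n\to0$ uniformly and $f_n\to0$ in $H^1$, we get
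$$
A_{d_n}w_n=(\mu-b_n/m)w_n+o_{L^2}(1).
$$
Choose $\delta>0$ so that $|\mu-b_n/m|\le1/(2C_\mu)$ for $|z|<\delta$ and all large $n$. Let $\theta\in C_c^\infty(-\delta,\delta)$ equal $1$ near $0$. On the support of $\theta'$ we have $u\ne c$, so $w_n\to0$ in $H^1$ there by Step 1. Hence
$$
\|A_{d_n}(\theta w_n)\|\le\frac1{2C_\mu}\|\theta w_n\|+o(1).
$$
If $y_0\in I$, Lemma 1 gives $\|\theta w_n\|\to0$.

If $y_0$ is an endpoint, then $\phi_n(y_0)=f_n(y_0)=0$, so (6) gives $\partial_zw_n(0)=0$. The even extension of $\theta w_n$ therefore lies in $H^2(\mathbb R)$. Since $A_{d_n}$ commutes with reflection, Lemma 1 gives the same conclusion.

We have shown that $\phi_n\to0$ in $H^1$ near every point of $\bar I$. This contradicts (4). ∎

**Proof of Theorem B.** Taking $f=0$ in (3) shows that eigenvalues outside $\Sigma$ cannot approach $\Sigma$. So there are finitely many. Let $P$ be the sum of their spectral projections, and restrict $R_\alpha$ to $\ker P$. The restriction has spectrum in $\Sigma$. The contour integral formula for $e^{-i\alpha tR_\alpha}$ then shows that its norm is $O(e^{\epsilon|t|})$ for every $\epsilon>0$.

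For admissible $f$ with $PG_\alpha f=0$, we have
$$
\|(R_\alpha-c)^{-1}G_\alpha f\|_{H^1}\le \frac{C_\alpha}{1+|c|}\|f/p\|_{H^1}\qquad\text{for all }c\notin\Sigma. \tag{7}
$$
Near $\Sigma$ this is (3). Away from $\Sigma$ it follows from continuity of the resolvent and, for large $|c|$, the Neumann series.

For $\operatorname{Im}c>0$,
$$
\int_0^\infty e^{i\alpha ct}\hat\psi(t)\,dt=(i\alpha)^{-1}(R_\alpha-c)^{-1}G_\alpha\hat\omega_0 .
$$
Apply Plancherel's theorem on the line $\operatorname{Im}c=\epsilon$, use (7), and let $\epsilon\downarrow0$. Do the same for negative times in the lower half-plane. This gives
$$
\|\hat\psi\|_{L^2(\mathbb R;H^1)}\le C_\alpha\|\hat\omega_0/p\|_{H^1}.
$$
The same bound holds for $\partial_t\hat\psi=-i\alpha R_\alpha\hat\psi$, because $R_\alpha$ is bounded on $H^1_0$. This is the required estimate for $\hat v$. Finally, every element of $H^1(\mathbb R;L^2)$ tends to zero at infinity. ∎

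Theorem A needs only the following consequence of (7).

**Corollary 3.** *Under the hypotheses of Theorem A, the solution of $\partial_t\phi+i\alpha R_\alpha\phi=G_\alpha F$ with $\phi(0)=0$ satisfies*
$$
\|\phi\|_{L^2(0,T;H^1)}\le C_\alpha\|F\|_{L^2(0,T;H^1)},
$$
*with $C_\alpha$ independent of $T$.*

*Proof.* There are no critical points or eigenvalues, so (7) holds for every $f\in H^1$, with $p=1$. Extend $F$ by zero for $t>T$. The Laplace transforms satisfy $\tilde\phi(c)=(i\alpha)^{-1}(R_\alpha-c)^{-1}G_\alpha\tilde F(c)$. Apply Plancherel's theorem as above. ∎

## 4. Monotone flows: space-time estimates and scattering

From now on we assume the hypotheses of Theorem A. Rescale by $Y=\alpha y\in J=(0,\alpha)$, and set
$$
U(Y)=\alpha u(y),\qquad Q(Y)=\alpha^{-1}q(y),\qquad \Omega(t,Y)=\hat\omega(t,\alpha,y).
$$
Let $\Lambda=1-\partial_Y^2$, and let $G$ be its Dirichlet inverse on $J$. The equation becomes
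$$
(\partial_t+iU+iQG)\Omega=0. \tag{8}
$$

Primes now denote $\partial_Y$, and time norms are taken over a finite interval $(0,T)$. **All implicit constants are independent of $\alpha$ and $T$.** Since $\alpha\ge\alpha_0$,
$$
U'\ge c_0,\qquad \|U'\|_{C^3}\lesssim1,\qquad \|Q\|_{C^2}\lesssim\alpha^{-1}\lesssim 1 .
$$
The Sobolev, trace and extension constants on $J$ are uniform for the same reason. We write $H^{-1}$ for the dual of $H^1_0(J)$, so that $\|Gf\|_{H^1}=\|f\|_{H^{-1}}$. Multiplication by a $C^1$ function is bounded on $H^1$ and on $H^{-1}$.

**Lemma 4.** *Let $(\partial_t+iU)\zeta=F+E$, and put $M=\|\zeta(0)\|+\|F\|_{L^2H^1}+\|E\|_{L^1L^2}$.*

(a) *We have $\|\zeta\|_{L^\infty L^2}+\|\zeta\|_{L^2H^{-1}}\lesssim M$.*

(b) *If $F$ vanishes on $\partial J$, then $\big\|\int_Jb\,\zeta\,dY\big\|_{L^2_t}\lesssim M\|b\|_{H^1}$ for every $b\in H^1(J)$.*

*Proof.* Use $z=U(Y)$ as the coordinate, which changes the norms by bounded factors. Extend $\zeta(0)$ and $E$ to $\mathbb R$ by zero. Extend $F$ boundedly to $H^1(\mathbb R)$ with compact support, using the zero extension in case (b). Extend $\zeta$ by solving $(\partial_t+iz)\zeta=F+E$.

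The Fourier transform in $z$ satisfies $(\partial_t-\partial_\xi)\hat\zeta=\hat F+\hat E$. Therefore
$$
\frac d{dt}\int(\pi+\arctan\xi)|\hat\zeta|^2\,d\xi+\int\frac{|\hat\zeta|^2}{1+\xi^2}\,d\xi\lesssim\|F\|_{H^1}\|\zeta\|_{H^{-1}(\mathbb R)}+\|E\|\|\zeta\| .
$$
So $S=\|\zeta\|_{L^\infty L^2(\mathbb R)}+\|\zeta\|_{L^2H^{-1}(\mathbb R)}$ satisfies $S^2\lesssim M^2+MS$, whence $S\lesssim M$. Restriction to the interval gives (a). In case (b), $\zeta$ vanishes outside the interval, so we may pair it with any $H^1(\mathbb R)$ extension of $b/U'$. ∎

**Lemma 5.** *If $(\partial_t+iU+iQG)\Omega=F$, then*
$$
\|G\Omega\|_{L^2H^1}\lesssim\|\Omega(0)\|+\|F\|_{L^2H^1}.
$$

*Proof.* Lemma 4(a), with source $F-iQG\Omega$, gives this bound with an extra term $\alpha^{-1}\|G\Omega\|_{L^2H^1}$ on the right. For large $\alpha$ that term is absorbed.

Finitely many values of $\alpha$ remain. For these, let $\zeta=e^{-itU}\Omega(0)$. Lemma 4(a) gives $\|G\zeta\|_{L^2H^1}\lesssim\|\Omega(0)\|$. The difference $\Omega-\zeta$ has zero initial value and source $F-iQG\zeta$. After undoing the scaling, Corollary 3 bounds $G(\Omega-\zeta)$ as required. ∎

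**Proof of scattering.** Let $\Omega$ solve (8) with $\Omega(0)\in L^2$. By Lemma 5, $\|G\Omega\|_{L^2(0,\infty;H^1)}\lesssim\|\Omega(0)\|$. Apply Lemma 4(a) to $\Omega(t)-e^{-i(t-s)U}\Omega(s)$, starting at time $s$. This gives
$$
\|e^{itU}\Omega(t)-e^{isU}\Omega(s)\|\lesssim\|G\Omega\|_{L^2(s,t;H^1)} .
$$
Thus each profile $e^{i\alpha tu}\hat\omega(t,\alpha)$ converges in $L^2$ and has norm at most $C\|\hat\omega_0(\alpha)\|$, uniformly in $\alpha$. These profiles are the Fourier coefficients of $\omega(t,x+tu(y),y)$. Dominated convergence in the sum over $\alpha$ proves the last assertion of Theorem A. ∎

## 5. The adjoint flow and the decay rates

For $g\in H^2\cap H^1_0(J)$, let $\eta$ solve
$$
(\partial_t+iU)\eta=-i\chi,\qquad \chi=G(Q\eta),\qquad \eta(0)=g. \tag{9}
$$
The operator $U+GQ$ is bounded on $H^2\cap H^1_0$. Hence $\eta(t)\in H^2\cap H^1_0$ and $\chi(t)\in H^4$, smoothly in $t$, which justifies the computations below. This operator is the transpose of $U+QG$, so every solution of (8) satisfies
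$$
\int_J\Omega(t)\,g=\int_J\Omega(0)\,\eta(t). \tag{10}
$$

**Proposition 6.** *For $k=1,2$ and all $t\ge0$, we have $\|e^{itU}\eta(t)\|_{H^k}\lesssim\|g\|_{H^k}$.*

*Proof.* Put
$$
a=1/U',\qquad D=a\partial_Y,\qquad X=D+it,\qquad \eta_j=X^j\eta,\qquad \chi_j=X^j\chi .
$$
Since $D^j(e^{itU}\eta)=e^{itU}\eta_j$, it suffices to prove that
$$
S_j:=\|\eta_j\|_{L^\infty L^2}+\|\eta_j\|_{L^2H^{-1}}+\|\chi_j\|_{L^2H^1}\lesssim\|g\|_{H^j},\qquad j=0,1,2 .
$$

**A common estimate.** The field $X$ commutes with $\partial_t+iU$, so $(\partial_t+iU)\eta_j=-i\chi_j$. Let $r_j=\Lambda\chi_j-Q\eta_j$. For the endpoints $e\in\{0,\alpha\}$ define
$$
\gamma_0=\frac{\sinh(\alpha-Y)}{\sinh\alpha},\qquad\gamma_\alpha=\frac{\sinh Y}{\sinh\alpha}.
$$
These functions solve $\Lambda\gamma_e=0$ and are bounded in $H^2(J)$. We have
$$
\chi_j=G(Q\eta_j)+F_j,\qquad F_j=Gr_j+\sum_e\chi_j(t,e)\gamma_e .
$$
Hence $(\partial_t+iU+iQG)(Q\eta_j)=-iQF_j$. Lemma 5 bounds $G(Q\eta_j)$, and therefore $\chi_j$, in $L^2H^1$. Lemma 4(a) then bounds $\eta_j$. The result is
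$$
S_j\lesssim\|g\|_{H^j}+\|r_j\|_{L^2H^{-1}}+\sum_e\|\chi_j(\cdot,e)\|_{L^2_t}. \tag{11}
$$

We now compute the terms on the right. The commutators
$$
B:=[\Lambda,D]=-2a'\partial_Y^2-a''\partial_Y,\qquad [D,B]=(4a'^2-2aa'')\partial_Y^2+(3a'a''-aa''')\partial_Y
$$
are bounded from $H^1$ to $H^{-1}$, because $\|a\|_{C^3}\lesssim1$. From $\Lambda\chi=Q\eta$ we get $r_0=0$ and
$$
r_1=(DQ)\eta+B\chi,\qquad r_2=2(DQ)\eta_1+2B\chi_1+[D,B]\chi+(D^2Q)\eta. \tag{12}
$$

At the walls, $\chi=0$ and $\chi''=\chi-Q\eta=0$. This is where we gain from working with $\eta$. Writing $\nu_e(t)=\chi'(t,e)$, we obtain
$$
\chi_1(t,e)=a(e)\nu_e,\qquad\chi_2(t,e)=\big(a'(e)+2it\big)a(e)\nu_e. \tag{13}
$$
Green's formula gives
$$
\nu_e=\pm\int_J\gamma_eQ\eta. \tag{14}
$$
Let $\nu=(\nu_0,\nu_\alpha)$.

**Orders zero and one.** By (11), $S_0\lesssim\|g\|$. Since $\chi$ vanishes at the walls, Lemma 4(b) and (14) give $\|\nu\|_{L^2_t}\lesssim\|g\|$. Then (11)–(13) give $S_1\lesssim\|g\|_{H^1}$.

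**Order two.** By (11)–(13) and the bounds just proved, it remains to show that
$$
\|(D^2Q)\eta\|_{L^2H^{-1}}+\|t\nu\|_{L^2_t}\lesssim\|g\|_{H^1}. \tag{15}
$$

The first term needs an argument because $D^2Q$ is only continuous. From $it\chi=\chi_1-D\chi$ and the Cauchy–Schwarz inequality,
$$
\|\chi\|_{L^1L^2}\lesssim\|\langle t\rangle\chi\|_{L^2L^2}\lesssim S_0+S_1\lesssim\|g\|_{H^1}.
$$
Now apply Lemma 4(a) to $\zeta=(D^2Q)\eta$, with $F=0$ and $E=-i(D^2Q)\chi$. This bounds the first term in (15).

For the second term, insert $it\eta=\eta_1-D\eta$ into (14). Since $\eta$ vanishes at the walls, integration by parts gives
$$
\pm it\nu_e=\int_J\gamma_eQ\,\eta_1+\int_J(a\gamma_eQ)'\,\eta .
$$
Both weights are bounded in $H^1$. By Lemma 4(b), the last integral has $L^2_t$ norm $\lesssim\|g\|$. For the first integral, split the source of $\eta_1$ as
$$
-i\chi_1=F+E,\qquad E=-i\sum_ea(e)\nu_e\gamma_e .
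$$
By (13), $F$ vanishes at the walls. Also $\|F\|_{L^2H^1}\lesssim\|g\|_{H^1}$ and $\|E\|_{L^1L^2}\lesssim\|\nu\|_{L^1_t}$. Use Lemma 4(b), and then Cauchy–Schwarz on $t<\rho$ and on $t>\rho$:
$$
\|t\nu\|_{L^2_t}\lesssim\|g\|_{H^1}+\|\nu\|_{L^1_t}\le\|g\|_{H^1}+\rho^{1/2}\|\nu\|_{L^2_t}+\rho^{-1/2}\|t\nu\|_{L^2_t}.
$$
All these norms are finite on $(0,T)$. A large fixed $\rho$ absorbs the last term. This proves (15), and hence $S_2\lesssim\|g\|_{H^2}$. ∎

**Proof of the decay rates in Theorem A.** Let $k\in\{1,2\}$ and $\Omega(0)\in H^k$. Fix $t>0$ and put $h=\Omega(0)\,e^{itU}\eta(t)$. Then $h$ vanishes at the walls, and Proposition 6 gives
$$
\|h\|_{W^{k,1}}\lesssim\|\Omega(0)\|_{H^k}\|g\|_{H^k}.
$$
By (10) and integration by parts,
$$
\int_J\Omega(t)g=\int_Je^{-itU}h=\frac1{it}\int_Je^{-itU}(ah)' .
$$
When $k=2$, a second integration by parts turns this into
$$
\frac1{(it)^2}\left(\int_Je^{-itU}\big(a(ah)'\big)'-\Big[e^{-itU}a(ah)'\Big]_0^\alpha\right).
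$$
The boundary term is controlled by $\|h\|_{W^{2,1}}$. For $t\le1$ we simply use the bound $\|h\|_{L^1}$. Altogether,
$$
\Big|\int_J\Omega(t)g\Big|\lesssim\langle t\rangle^{-k}\|\Omega(0)\|_{H^k}\|g\|_{H^k}.
$$

For $k=1$, use the density of $H^2\cap H^1_0$ in $H^1_0$. For $k=2$, take $g=Gf$ with $f\in L^2$, so that $\|g\|_{H^2}\lesssim\|f\|$. By duality,
$$
\|G\Omega(t)\|_{H^1}\lesssim\langle t\rangle^{-1}\|\Omega(0)\|_{H^1},\qquad\|G\Omega(t)\|\lesssim\langle t\rangle^{-2}\|\Omega(0)\|_{H^2}.
$$
Since $G\Omega=\alpha^2\hat\psi$ and $\partial_Y=\alpha^{-1}\partial_y$, in the original variables these bounds read
$$
\|\hat v(t)\|\lesssim\frac1{\alpha\langle t\rangle}\sum_{j=0}^1\alpha^{-j}\|\partial_y^j\hat\omega_0\|,\qquad
\|\hat v_2(t)\|\lesssim\frac1{\alpha\langle t\rangle^2}\sum_{j=0}^2\alpha^{-j}\|\partial_y^j\hat\omega_0\| .
$$
Use $\alpha\ge\alpha_0$, square, and sum over the nonzero wave numbers. This gives both decay estimates and completes the proof of Theorem A. ∎
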